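\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{\bf On computing $k$-edge strong orientations of mixed graphs in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a mixed graph some edges are directed and the others are undirected. A $k$-edge strong orientation assigns directions to the undirected edges so that the resulting digraph stays strongly connected whenever fewer than $k$ edges are deleted. For $k=1$ such an orientation can be found in linear time. For $k\ge2$ the known algorithms use submodular flows and take at least quadratic time, even on sparse graphs. We give a Las Vegas algorithm that finds a $k$-edge strong orientation of a mixed graph with $m$ edges, or reports that there is none, in $k^{O(1)}m^{1+o(1)}$ expected time. The same bound holds for finding a $k$-edge strongly connected spanning subgraph of a digraph without antiparallel edges.

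The algorithm rests on three ingredients: (i) a sparse auxiliary graph whose reachability relation encodes all minimum cuts of a digraph, (ii) a proof that most paths of a shortest family of augmenting paths meet at most one congested part of the cut structure, and (iii) a sampling procedure that resolves the congested parts.
\end{abstract}

\section{Introduction}

This paper concerns the time needed to orient a mixed graph so that it tolerates edge failures. An \emph{orientation} of a mixed graph $G$ keeps the directed edges and chooses a direction for every undirected edge. It is \emph{$k$-edge strong} if every nonempty proper subset of the vertices is entered by at least $k$ edges. We write $n$ and $m$ for the numbers of vertices and edges, and $\Ot(\cdot)$ suppresses logarithmic factors.

Two special cases have fast algorithms. For $k=1$, Boesch and Tindell~\cite{BT} characterized the mixed graphs with a strong orientation, and Chung, Garey and Tarjan~\cite{CGT} found one in linear time. If all edges are undirected, then an orientation exists exactly when the graph is $2k$-edge-connected~\cite{NW}, and Bhalgat and Hariharan~\cite{BH} compute it in $\Ot(nk^4+m)$ time. The general case was solved in polynomial time by Frank~\cite{Frank}, using submodular flows. Improvements are due to Gabow~\cite{GabowScaling,GabowCentroids} and to Iwata and Kobayashi~\cite{IK}, whose bound is $O(k^3n^3+kn^2m)$. These algorithms also handle costs. To our knowledge, no subquadratic bound was known for any $k\ge2$, with or without costs. The vertex version is NP-hard already for $k=2$~\cite{HS}.

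Georgiadis, Kefallinos and Kosinas~\cite{GKK} gave a linear-time algorithm for a relaxation of the case $k=2$, in which the orientation may be chosen after the failed edge is known. They point out that finding one orientation that works for all failures appears to be considerably more difficult. We show that it can be done in almost-linear time for every fixed $k$. Specifically, \emph{we find a $k$-edge strong orientation of a mixed graph, or decide that none exists, in $k^{O(1)}m^{1+o(1)}$ expected time} (Theorem~\ref{thm:main}). The answer is always correct. The case $k=2$ already contains bipartite perfect matching (Section~\ref{sec:concluding}), so a linear bound would require a linear-time matching algorithm.

The result also applies to twinless connectivity~\cite{Raghavan}. Two edges $(u,v)$ and $(v,u)$ of a digraph are \emph{twins}. Within the same time we find a $k$-edge strongly connected spanning subgraph without twins, if there is one. Jackson~\cite{Jackson} proved that every $2k$-edge strongly connected digraph has such a subgraph.

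An orientation must satisfy three kinds of constraints at once: every vertex must be reachable from a root by $k$ edge-disjoint paths, it must reach the root in the same way, and the directed edges must keep their directions. Any two of these form a matroid intersection problem of a simple kind, but that formulation has no room for the third. We therefore maintain two objects. One is an orientation of $G$. The other is an in-degree vector that satisfies all cut constraints but ignores the given directions. A minimum-cost flow produces augmenting paths between the two. These paths cannot all be applied together, and the main task is to apply a $1/k^{O(1)}$ fraction of them. The tight cuts divide the vertices into classes. Classes with few visits by the paths are handled by dependent rounding. We prove that most paths visit at most one of the remaining classes. Such a path can be applied from both of its ends, and what remains in the middle involves only the first two kinds of constraints.

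Several of our tools have antecedents. Lemma~\ref{lem:rooted} is a version of Gabow's minset poset~\cite{GabowPoset}, and centroids were used for crossing families in~\cite{GabowCentroids}. Lemma~\ref{lem:round} follows the dependent rounding of Gandhi et al.~\cite{GKPS}. Lemma~\ref{lem:merge} combines Euler-tour halving~\cite{GabowEuler} with the base merging of swap rounding~\cite{CVZ,EN}. Flow computations alternate with an integral step in the forest packing algorithm of Arkhipov and Kolmogorov~\cite{AK}, and in the directed minimum cut algorithm of Fleischmann et al.~\cite{FLSW}. The $\Ot(m\sqrt n)$ bound for graphic matroid intersection~\cite{GX,BMNT} is too slow for us, so Section~\ref{sec:intersection} proves the subroutine that we need.

\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a mixed graph on a set $V$ of $n\ge2$ vertices. Parallel edges are allowed and loops are discarded. Let $G^u$ be the underlying undirected multigraph. We assume that $G^u$ is connected and has minimum degree at least $2k$, since otherwise there is no solution. Thus $m\ge kn$.

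We write $\chi_v$ and $\chi_X$ for incidence vectors, $y(X)=\sum_{v\in X}y(v)$, and $\dist(y,z)=\frac12\|y-z\|_1$. Let $m(X)$ be the number of edges with both ends in $X$, and put $\rho_y(X)=y(X)-m(X)$. If $y_R$ is the in-degree vector of an orientation $R$, then $\rho_{y_R}(X)$ counts the edges entering $X$. Hence $R$ is $k$-edge strong if and only if $y_R$ belongs to
\[
Q=\{y\in\mathbb{R}^V : y(V)=m,\ \rho_y(X)\ge k \text{ for all } \emptyset\ne X\subsetneq V\}.
\]
The polytope $Q$ depends only on $G^u$. We use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] {\rm(\cite{Flow})} A maximum flow or a minimum-cost flow with polynomially bounded integer data can be computed deterministically in time $M^{1+o(1)}$, where $M$ is the number of arcs.
\item[(b)] {\rm(\cite{Hakimi})} An integral vector $y$ with $y(V)=m$ and $y(X)\ge m(X)$ for all $X$ is the in-degree vector of an orientation of $G^u$. One maximum flow computation finds it.
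\item[(c)] {\rm(\cite{Edmonds,GabowMatroid})} Suppose that in a digraph every nonempty set avoiding $r$ is entered by at least $k$ edges. Then there are $k$ edge-disjoint spanning arborescences rooted at $r$. In $O(km\log n)$ time one can find $k$ edge-disjoint spanning trees, in the undirected sense, whose union has in-degree $0$ at $r$ and $k$ at every other vertex.
\end{enumerate}
\end{theorem}

Let $x\in Q$. A nonempty set $X\subsetneq V$ is \emph{tight} at $x$ if $\rho_x(X)=k$. Since $\rho_x$ is submodular, if $X,Y$ are tight, $X\cap Y\ne\emptyset$ and $X\cup Y\ne V$, then $X\cap Y$ and $X\cup Y$ are tight. We call this \emph{uncrossing}.

A pair $(u,v)$ is a \emph{jump} at $x$ if every tight set that contains $u$ also contains $v$. Equivalently, $x+\varepsilon(\chi_v-\chi_u)\in Q$ for some $\varepsilon>0$. If $Tx$ is integral for a positive integer $T$, we can take $\varepsilon=1/T$. The jump relation is reflexive and transitive. The \emph{classes} of $x$ are the equivalence classes of the relation ``$(u,v)$ and $(v,u)$ are both jumps''. Let $F(x)$ be the face of $Q$ on which all sets tight at $x$ are tight.

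The function $m(X)+k$ is integral and crossing supermodular. Consequently $Q$, if nonempty, is an integral base polyhedron, and it has the following standard properties~\cite{Fujishige,Murota,Schrijver}.

\begin{property}\label{prop:base}
\begin{enumerate}
\item[(a)] If $y,z$ lie in a face $F$ of $Q$ and $y(u)>z(u)$, then there are $v$ with $y(v)<z(v)$ and $\varepsilon>0$ such that $y+\varepsilon(\chi_v-\chi_u)$ and $z-\varepsilon(\chi_v-\chi_u)$ lie in $F$.
\item[(b)] For $y,z\in Q$, the vector $z-y$ is a nonnegative combination of vectors $\chi_v-\chi_u$, where $(u,v)$ is a jump at $y$.
\item[(c)] $F(x)$ is a direct product of integral base polyhedra, one on each class of $x$. In particular, $x(C)$ is an integer for every class $C$, and a vector that agrees on each class with some point of $F(x)$ belongs to $F(x)$.
\item[(d)] Give each vertex $v$ a set $\Omega_v$ of $\deg(v)$ new elements, and let $\Omega=\bigcup_v\Omega_v$. The sets $B\subseteq\Omega$ with $(|B\cap\Omega_v|)_{v\in V}\in Q$ are the bases of a matroid $\mathcal{M}$. Its base polytope is $\{z\in[0,1]^\Omega:(z(\Omega_v))_{v\in V}\in Q\}$.
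\end{enumerate}
\end{property}

We refer to the last assertion of (c) as \emph{patching}. Two consequences of these properties will be needed.

\begin{lemma}\label{lem:perturb}
Let $\mathcal{J}$ be a multiset of jumps at $y\in Q$, and let $x=y+\varepsilon\sum_{(u,v)\in\mathcal{J}}(\chi_v-\chi_u)$ with $\varepsilon>0$. Suppose that $\rho_x(X)>k$ whenever $\rho_y(X)>k$. Then $x\in Q$, and the sets tight at $x$ are the sets tight at $y$ that no member of $\mathcal{J}$ enters. Moreover, $(u,v)$ is a jump at $x$ if and only if $u$ is joined to $v$ by a chain of jumps at $y$ and reversed members of $\mathcal{J}$.
\end{lemma}
\begin{proof}
No member of $\mathcal{J}$ leaves a set that is tight at $y$. This gives the first two assertions, and it follows that every step of such a chain is a jump at $x$. Conversely, let $(u,v)$ be a jump at $x$, and let $Z$ be the set of vertices reached from $u$ by chains. No member of $\mathcal{J}$ enters or leaves $Z$, so $x(Z)=y(Z)$. No jump at $y$ leaves $Z$, so by Property~\ref{prop:base}(b) every $z\in Q$ has $z(Z)\ge y(Z)$. Taking $z=x+\varepsilon'(\chi_v-\chi_u)$ shows that $v\in Z$.
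\end{proof}

\begin{lemma}\label{lem:restrict}
Let $y$ lie in a face $F$ of $Q$, and let $(u_i,v_i)$, $i\in\Lambda$, be pairs of vertices. Call a pair $(\alpha,\beta)$ of nonnegative vectors on $\Lambda$ \emph{feasible} if $y-\sum_i\alpha_i\chi_{u_i}+\sum_i\beta_i\chi_{v_i}\in F$. If $(\alpha,\beta)$ is feasible and $0\le\alpha'\le\alpha$, then $(\alpha',\beta')$ is feasible for some $\beta'\le\beta$. The same holds with the roles of $\alpha$ and $\beta$ exchanged.
\end{lemma}
\begin{proof}
Choose a feasible pair $(\alpha'',\beta')$ with $\alpha'\le\alpha''\le\alpha$ and $\beta'\le\beta$ that minimizes $\sum_i\alpha''_i$. Let $z$ be the corresponding point, and suppose $\alpha''_i>\alpha'_i$. If $z(u_i)\ge y(u_i)$, then some $j$ has $v_j=u_i$ and $\beta'_j>0$. Otherwise, Property~\ref{prop:base}(a) gives $w$ with $z(w)>y(w)$ and $z+\varepsilon(\chi_{u_i}-\chi_w)\in F$, and then some $j$ has $v_j=w$ and $\beta'_j>0$. In both cases we can decrease $\alpha''_i$ and $\beta'_j$ slightly, a contradiction. The other statement is symmetric.
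\end{proof}

\section{Reduction to the elimination of excess}
\label{sec:reduction}

A \emph{state} is a pair $(R,y)$, where $R$ is an orientation of $G$ and $y$ is an integral point of $Q$. Its \emph{excess} is $\eta=\dist(y,y_R)$, an integer between $0$ and $m$. If $\eta=0$, then $R$ is $k$-edge strong.

In Section~\ref{sec:auxiliary} we construct a digraph $H$ with $\Ot(km)$ arcs, whose nodes include $V$, such that a vertex $u$ reaches a vertex $v$ if and only if $(u,v)$ is a jump at $y$. Let $b=y-y_R$. The network $N(R,y)$ consists of $H$, with infinite capacities, a source $\sigma$, a sink $\tau$, and the following \emph{unit arcs} of capacity one:
\begin{itemize}
\item $b(v)$ \emph{supply arcs} $(\sigma,v)$ for every $v$ with $b(v)>0$;
\item $-b(v)$ \emph{drain arcs} $(v,\tau)$ for every $v$ with $b(v)<0$;
\item an \emph{edge arc} $(u,v)$ for every undirected edge of $G$ that $R$ orients from $u$ to $v$.
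\end{itemize}
Edge arcs have cost $1$ and all other arcs have cost $0$. Reversing the edge $(u,v)$ in $R$ moves one unit of $b$ from $u$ to $v$. So does adding $\chi_v-\chi_u$ to $y$.

\begin{lemma}\label{lem:flow}
If $G$ has a $k$-edge strong orientation, then $N(R,y)$ has a flow of value $\eta$.
\end{lemma}
\begin{proof}
Let $R^*$ be such an orientation. Saturate all supply and drain arcs, and the arcs of the edges on which $R$ and $R^*$ differ. Decompose $y_{R^*}-y$ by Property~\ref{prop:base}(b), and route each term through $H$. At a vertex $v$, inflow minus outflow is $b(v)+(y_R-y_{R^*})(v)+(y_{R^*}-y)(v)=0$.
\end{proof}

The next two propositions are proved in Sections~\ref{sec:iteration} and~\ref{sec:projection}. The first moves $y_R$ closer to $Q$. The second finds a point of $Q$ that reflects this progress. Let $T$ be the least power of two with $T\ge22k$, and put $\delta=1/(4(k+2)T^2)$.

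\begin{proposition}\label{prop:step}
Let $(R,y)$ be a state of excess $\eta>0$ such that $N(R,y)$ has a flow of value $\eta$. In $k^{O(1)}m^{1+o(1)}$ time we can compute a random state $(R',y')$, of excess at most $\eta$, such that $\Ex[\dist(Q,y_{R'})]\le(1-2\delta)\eta$.
\end{proposition}

\begin{proposition}\label{prop:project}
Each of the following takes $k^{O(1)}m^{1+o(1)}$ time.
\begin{enumerate}
\item[(a)] Find an integral point of $Q$, or decide that $Q$ is empty.
\item[(b)] Given a state $(R,y)$ of excess at most $\eta\le m$, compute a random state $(R,y')$ of excess at most $\eta$. If $\dist(Q,y_R)\le(1-\delta)\eta$, then its expected excess is at most $(1-\delta^2/128)\eta$.
\end{enumerate}
\end{proposition}

\begin{algorithm}[H]
\caption{\textsf{Compute a $k$-edge strong orientation of a mixed graph $G$}}
\label{alg:main}
\DontPrintSemicolon
find an integral $y\in Q$; \textbf{if} there is none \textbf{return} ``no orientation''\;
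let $R$ be any orientation of $G$\;
\While{$y\ne y_R$}{
  $\eta\leftarrow\dist(y,y_R)$\;
  \lIf{$N(R,y)$ has no flow of value $\eta$}{\textbf{return} ``no orientation''}
  update $(R,y)$ by Proposition~\ref{prop:step}\;
  update $y$ by Proposition~\ref{prop:project}(b), with the same $\eta$\;
}
\textbf{return} $R$\;
\end{algorithm}

\begin{proposition}\label{prop:loop}
Algorithm~\ref{alg:main} is correct and performs $O(k^9\log m)$ iterations in expectation.
\end{proposition}
\begin{proof}
Correctness follows from Lemma~\ref{lem:flow}. In an iteration, the quantity $\eta-\dist(Q,y_{R'})$ lies in $[0,\eta]$ and has expectation at least $2\delta\eta$. It is therefore at least $\delta\eta$ with probability at least $\delta$. So the expected excess drops by a factor $1-\delta^3/128$. The excess is an integer, so the probability of more than $j$ iterations is at most $m(1-\delta^3/128)^j$.
\end{proof}

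\section{Jump-preserving auxiliary graphs}
\label{sec:auxiliary}

In this section $D$ is a $k$-edge strongly connected digraph with $m$ edges. Tight sets and jumps refer to its in-degree vector, so a set is tight if exactly $k$ edges enter it. A set is \emph{co-tight} if its complement is tight. Uncrossing applies to co-tight sets as well. A tight set that contains $u$ but not $v$ \emph{blocks} $(u,v)$.

\subsection{Cuts that avoid a root}

For a nonempty set $S$ of vertices, let $L_S(u)$ be the smallest tight set that contains $u$ and avoids $S$. It is unique by uncrossing. If there is no such set, we call $u$ \emph{$S$-free} and let $L_S(u)$ be the whole vertex set. Define $U_S(v)$ in the same way with co-tight sets.

\begin{lemma}\label{lem:rooted}
In $\Ot(km)$ time we can construct a digraph $P_S$ in which a vertex $u$ reaches a vertex $v$ if and only if $v\in L_S(u)$. In the same time we can partition the vertices that are not $S$-free into tight sets.
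\end{lemma}
\begin{proof}
Contract $S$ into a vertex $s$, and compute the trees $F_1,\dots,F_k$ of Theorem~\ref{thm:known}(c) for the root $s$. A set $X\not\ni s$ is entered by $k|X|-\sum_j|E(F_j[X])|$ tree edges. Hence $X$ is tight if and only if every $F_j[X]$ is connected and no non-tree edge enters $X$.

The nodes of $P_S$ are the vertices and the edges. A vertex has an arc to every non-tree edge entering it. An edge has arcs to its two ends and, for every $j$, to all edges on the path of $F_j$ between its ends. Finally, $s$ has an arc to every vertex.

If $u$ lies in a tight set $X\not\ni s$, then by induction all vertices and edges reached from $u$ lie inside $X$. If $u$ does not reach $s$, then the vertices that it reaches induce a connected subgraph of every $F_j$, and no non-tree edge enters them. So they form a tight set. This proves the reachability statement.

To save space, root each $F_j$, and add nodes representing the $2^i$ edges above each vertex, for all $i$. Each such node has arcs to its two halves. A tree path is then represented by $O(\log n)$ arcs.

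Consider the subgraph of $P_S$ reachable from the vertices that are not $S$-free. Every node reaches some vertex. So the vertices of a weakly connected component form a union of sets $L_S(u)$ whose intersection graph is connected. Such a union is tight by uncrossing.
\end{proof}

Applying the lemma to the reverse of $D$, and reversing the result, gives a digraph $\overline{P}_S$ in which $u$ reaches $v$ if and only if $u\in U_S(v)$.

\subsection{Construction of the auxiliary graph}

The jump relation is the intersection of the reachability relations of $P_{\{r\}}$ and $\overline{P}_{\{r\}}$. We need it as the reachability relation of a single sparse digraph.

We build this digraph from \emph{gadgets}. A gadget is a digraph on new nodes, with arcs into it from some vertices, its \emph{sources}, and arcs out of it to some vertices, its \emph{targets}. It \emph{represents} the pairs $(u,v)$ joined by a path through it. The next lemma handles a situation in which two reachability relations can be intersected.

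\begin{lemma}\label{lem:two}
Let $P^1,P^2$ be digraphs of total size $M$ with a common set $X$ of nodes, and let $I,O\subseteq X$. For $u\in I$, let $A_u$ and $C_u$ be the sets of nodes of $X$ that $u$ reaches in $P^1$ and $P^2$. Suppose that for all $u,w\in I$:
\begin{itemize}
\item if $A_u$ and $A_w$ are incomparable under inclusion, then $C_u=C_w$;
\item if $C_u$ and $C_w$ are incomparable under inclusion, then $A_u=A_w$.
\end{itemize}
Then in $\Ot(M)$ time we can construct gadgets that represent exactly the pairs $(u,v)\in I\times O$ with $v\in A_u\cap C_u$.
\end{lemma}
\begin{proof}
Group the members of $I$ by the value of $A_u$, that is, by the strongly connected components of $P^1$. List the groups in reverse topological order, so that a smaller set $A_u$ comes before a larger one. Link two consecutive groups if $C_u$ is constant on their union. Call the maximal runs of linked groups \emph{$A$-blocks}. A block is \emph{simple} if it is a single group.

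If two groups are incomparable, then $C_u$ is constant on their union. Every group between them is incomparable with one of the two, so it has the same constant value. The two groups thus lie in one block. It follows that $A_w\subseteq A_u$ whenever $w$ is in an earlier block than $u$.

For a node $z$ of $P^1$, let $i(z)$ be the index of the first block with a member that reaches $z$, or $\infty$ if there is none. This index does not increase along arcs. For $u\in I$ it is the index of the block of $u$. Hence $v\in A_u$ if and only if either $i(v)<i(u)$, or $u$ reaches $v$ using only nodes of index $i(u)$. If the block of $u$ is simple, this is equivalent to $i(v)\le i(u)$. Define $C$-blocks and indices $j(z)$ in the same way from $P^2$.

Suppose the $A$-block of $u$ is not simple. Then $C_u$ is constant on it, so it lies within a single $C$-block. That $C$-block is simple, since otherwise $A_u$ would be constant on it. So at least one of the two blocks of $u$ is simple, and the required pairs are of three kinds.
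\begin{enumerate}
\item[(1)] $i(v)\le i(u)$ and $j(v)\le j(u)$, where an inequality is strict if the corresponding block of $u$ is not simple.
\item[(2)] The $A$-block of $u$ is not simple, $u$ reaches $v$ in $P^1$ using only nodes of index $i(u)$, and $j(v)\le j(u)$.
\item[(3)] The same as (2), with $P^1$ and $P^2$ exchanged.
\end{enumerate}
For (1), use a two-dimensional range tree on the points $(i(v),j(v))$, $v\in O$. Direct its arcs towards the points, and join each $u$ to the canonical nodes of its range. For (2), take for each non-simple $A$-block a copy of the subgraph of $P^1$ induced by the nodes with its index. The sources are the members of the block. They share one value $j(u)$, and the targets are the nodes $v\in O$ of the subgraph with $j(v)\le j(u)$. These subgraphs are disjoint. Kind (3) is symmetric.
\end{proof}

\begin{proposition}\label{prop:H}
In $\Ot(km)$ time we can construct a digraph $H$, whose nodes include the vertices of $D$, in which a vertex $u$ reaches a vertex $v$ if and only if $(u,v)$ is a jump.
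\end{proposition}
\begin{proof}
Since jumps are transitive, it suffices to construct gadgets that together represent exactly the jumps. Fix a vertex $r$, and let $F_1$ be one of the trees used for $P_{\{r\}}$. Every tight set avoiding $r$ induces a subtree of $F_1$.

If $u$ is $\{r\}$-free, then every tight set containing $u$ contains $r$. So $(u,v)$ is a jump if and only if $u\in U_{\{r\}}(v)$. A copy of $\overline{P}_{\{r\}}$ represents these jumps. By Lemma~\ref{lem:rooted} the other vertices are partitioned into tight sets. For each such set $X$ we represent the jumps that start in $X$ by the following recursive procedure.

Let $D_X$ be obtained from $D$ by contracting the complement of $X$ into a vertex $a$. A jump that starts in $X$ ends in $X$. If $Z$ blocks a pair of vertices of $X$, then either $Z$ contains the complement of $X$, or $Z\cap X$ is tight. Hence $D$ and $D_X$ have the same jumps starting in $X$, and we work in $D_X$.

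Let $c$ be a centroid of the tree $F_1[X]$, and put $S=\{a,c\}$. Partition the vertices that are not $S$-free into tight sets, and recurse on them. Each of them is a subtree of $F_1[X]\setminus c$, so it has at most $|X|/2$ vertices. It remains to handle the set $I$ of the $S$-free vertices of $X$. Let $u\in I$ and $v\in X$.

First suppose that some co-tight set contains $v$ and avoids $S$. We claim that $(u,v)$ is a jump if and only if $u\in U_S(v)$. If $u\notin U_S(v)$, then the complement of $U_S(v)$ blocks the pair. Conversely, let $Z$ block it. Then $Z$ meets $S$, because $u$ is $S$-free. So the complement of $Z$ can be uncrossed with $U_S(v)$. By minimality $U_S(v)$ is disjoint from $Z$, and thus $u\notin U_S(v)$. A copy of $\overline{P}_S$ represents these jumps.

Let $O$ be the set of the other vertices $v\in X$. A set blocking $(u,v)$, for $v\in O$, misses $a$ or $c$. So $(u,v)$ is a jump if and only if $v\in A_u\cap C_u$, where $A_u=L_{\{c\}}(u)$ and $C_u=L_{\{a\}}(u)$. We have $A_u\cup C_u=V(D_X)$, since otherwise $A_u\cap C_u$ would be a tight set containing $u$ and avoiding $S$. If $A_u$ and $A_w$ are incomparable, for $u,w\in I$, then $w\notin A_u$ and $u\notin A_w$. Hence $w\in C_u$ and $u\in C_w$, and so $C_u=C_w$. The symmetric statement holds too. Lemma~\ref{lem:two}, applied to $P_{\{c\}}$ and $P_{\{a\}}$, provides the remaining gadgets.

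The recursion has depth $O(\log n)$, and the sets $X$ of one level are disjoint. All but $k$ edges of $D_X$ have their tail in $X$. So each level contains at most $m+kn\le2m$ edges.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $x\in Q$, and let $t$ be a positive integer such that $tx$ is integral. A digraph representing the jumps at $x$, and the classes of $x$, can be computed in $(tk)^{O(1)}m^{1+o(1)}$ time.
\end{corollary}
\begin{proof}
Replace every edge of $G^u$ by $t$ parallel copies. By Theorem~\ref{thm:known}(b), $tx$ is the in-degree vector of a $tk$-edge strong orientation of this graph. Its tight sets are the sets tight at $x$. Apply Proposition~\ref{prop:H} and compute strongly connected components.
\end{proof}

\section{Computing an improved orientation}
\label{sec:iteration}

Here we prove Proposition~\ref{prop:step}. Compute an integral minimum-cost flow of value $\eta$ in $N(R,y)$. Its cycles use only arcs of $H$, and we cancel them. Decompose the flow into $\eta$ paths from $\sigma$ to $\tau$.

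Between two consecutive unit arcs, a path travels through $H$ from a vertex $u$ to a vertex $v$, possibly with $u=v$. We call the jump $(u,v)$ a \emph{visit}, and we store each path as its sequence of unit arcs and visits. This takes $\Ot(km)$ time: scan the flow in topological order, keeping the flow units at each node in a balanced tree that supports split and join.

\subsection{Most paths make at most one heavy visit}

Let $J$ be the sum of $\chi_v-\chi_u$ over all visits $(u,v)$. Let $\widehat{R}$ be obtained from $R$ by reversing the edges whose arcs carry flow. Flow conservation gives $y+J=y_{\widehat{R}}$. Define
\[
x=y+\frac{J}{k+2}.
\]
If $\rho_y(X)>k$, then $\rho_y(X)\ge k+1$ and $\rho_{y+J}(X)\ge0$, so $\rho_x(X)\ge(k+1)^2/(k+2)>k$. Lemma~\ref{lem:perturb} therefore applies to the visits. It shows that $x\in Q$, that $y\in F(x)$, and that both ends of every visit lie in the same class of $x$.

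Put $d=22k$. A class of $x$ is \emph{heavy} if it contains more than $d$ visits, and \emph{light} otherwise. A visit is heavy or light according to its class. Let $\Lambda$ be the set of heavy visits.

\begin{lemma}\label{lem:heavy}
We have $|\Lambda|\le1.1\eta$, and at most $0.1\eta$ paths contain two or more heavy visits.
\end{lemma}
\begin{proof}
Let $X$ be tight at $x$. No visit enters or leaves $X$, and $X$ is tight at $y$. So $\rho_{y+J}(X)=k$. Every edge arc that carries flow out of $X$ becomes an edge of $\widehat{R}$ entering $X$. Hence \emph{at most $k$ edge arcs carry flow out of $X$}.

A \emph{segment} is the part of a path between two consecutive heavy visits. Consider a segment from $u$ to $v$. It contains an edge arc, so its reverse is a residual path of negative cost. If $(u,v)$ were a jump at $x$, Lemma~\ref{lem:perturb} would give a residual walk of cost zero from $u$ to $v$. This would contradict the optimality of the flow. So some set $X$ tight at $x$ contains $u$ but not $v$.

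Fix a vertex $r$. If $r\notin X$, the segment leaves the smallest set that is tight at $x$, contains the class of $u$, and avoids $r$. Charge the segment to the class of $u$. If $r\in X$, the segment leaves the largest set that is tight at $x$, contains $r$, and avoids the class of $v$. Charge it to the class of $v$. Both extreme sets are unique by uncrossing.

Different segments use different edge arcs, so each heavy class is charged at most $2k$ times. There are at most $|\Lambda|/d$ heavy classes, and hence at most $|\Lambda|/11$ segments. The number of segments is at least $|\Lambda|-\eta$. Thus $|\Lambda|\le1.1\eta$, and there are at most $0.1\eta$ segments.
\end{proof}

\subsection{Rounding in the light classes}

For the next lemma, merge $\sigma$ and $\tau$ into one node, the \emph{hub}. A \emph{route} is a sequence of arcs that starts and ends at the hub, such that the head $u$ of each arc but the last and the tail $v$ of the next arc form a jump $(u,v)$ at $y$. We call these jumps visits, as before. For a function $g$ on the arcs, put
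\[
y^g(v)=y(v)+g(\text{arcs with tail }v)-g(\text{arcs with head }v)\qquad(v\in V).
\]
For a set $W$ of arcs we write $y^W$ for $y^{\chi_W}$.

\begin{lemma}\label{lem:round}
Let $x^\circ\in Q$ with $y\in F(x^\circ)$. Consider arc-disjoint routes with $O(m)$ arcs in total. Suppose that every visit lies within a class of $x^\circ$, and that every class contains at most $d$ visits. In $k^{O(1)}m^{1+o(1)}$ time we can compute a random set $W$ of their arcs such that $y^W\in F(x^\circ)$, and every arc belongs to $W$ with probability $1/T$.
\end{lemma}
\begin{proof}
Start with $g=1/T$ on all arcs. For each visit $(u,v)$, the point $y+\chi_v-\chi_u$ lies in $F(x^\circ)$, because $y$ is integral. Since $d\le T$, on each class $y^g$ agrees with a convex combination of such points and $y$. By patching, $y^g\in F(x^\circ)$.

For $t=T,T/2,\dots,2$, we turn $g$ from a multiple of $1/t$ into a multiple of $2/t$. We keep $y^g\in F(x^\circ)$, and we preserve the expectation of $g$. Call an arc $a$ \emph{odd} if $tg(a)$ is odd. We repeat the following round while odd arcs exist.

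Compute the classes of $z=y^g$ by Corollary~\ref{cor:classes}. They refine the classes of $x^\circ$. Form an undirected multigraph whose nodes are these classes and the hub, and whose edges are the odd arcs. For each class $C$, the number $z(C)-y(C)$ is an integer by Property~\ref{prop:base}(c). So $C$ has even degree, and this degree is at most $2d$. The hub then has even degree too, and we split it into nodes of degree two.

Find a maximal family of node-disjoint cycles by depth-first search. Around each cycle, push $1/t$ in a direction chosen by a fair coin. All arcs of these cycles cease to be odd, and $g$ stays in $[0,1]$. On a class that is used by a cycle, $z$ changes by $(\chi_v-\chi_u)/t$, where $u,v$ belong to the class. This change alone stays in $F(z)$. By patching, so do all the changes together. In particular, tight sets stay tight, and classes can only split.

To count the rounds, let $\Phi$ be the sum of $\max(\deg-2,0)$ over all nodes. Splitting a class does not increase $\Phi$. Let $K$ be the set of nodes of degree at least four on the chosen cycles. The nodes of positive degree that are on no chosen cycle induce a forest. Their contribution to $\Phi$ is therefore at most the number of edges leaving this forest, which is at most $\sum_{C\in K}(\deg C-2)$. Hence $\Phi\le4d|K|$, while the round decreases $\Phi$ by $2|K|$. After $O(d\log m)$ rounds $\Phi=0$, and one more round removes all odd arcs. When $t=2$ has been processed, $g$ is the incidence vector of the required set.
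\end{proof}

Since $y^W(V)=y(V)$, the set $W$ has equally many arcs with their tail at the hub and with their head at the hub.

\subsection{Applying the paths}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $N_0$ be the following network. It has the unit arcs of our paths that have no end in a heavy class. It also has an arc of infinite capacity for every jump at $y$ whose ends lie in the same class of $x$. To represent these jumps compactly, add the reversed visits to $H$, and keep the arcs of $H$ that lie within a strongly connected component. This is valid by Lemma~\ref{lem:perturb}. Compute a maximum flow from $\sigma$ to $\tau$ in $N_0$.

\medskip\noindent\emph{Case 1: the flow has value at least $0.1\eta$.}
Decompose it into routes. They use only light classes, and each light class is the head of at most $d$ unit arcs. Apply Lemma~\ref{lem:round} with $x^\circ=x$. Put $y'=y^W$, and obtain $R'$ by reversing the edges whose arcs are in $W$. Then $y'-y_{R'}$ arises from $b$ by cancelling one positive unit for each supply arc in $W$, and one negative unit for each drain arc in $W$. The excess does not increase, and in expectation it drops by at least $\eta/(10T)\ge2\delta\eta$.

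\medskip\noindent\emph{Case 2: there is a cut of capacity less than $0.1\eta$.}
Let $Z$ be its source side. Let $\Pi$ be the set of original paths that have at most one heavy visit and use no arc of the cut. By Lemma~\ref{lem:heavy}, $|\Pi|\ge0.8\eta$. A path with no heavy visit is a path of $N_0$, so it crosses the cut. Hence each $i\in\Pi$ has exactly one heavy visit $(u_i,v_i)$, and we regard $\Pi$ as a subset of $\Lambda$.

Split each path of $\Pi$ at its heavy visit. The \emph{front route} consists of the arcs before the visit, with the head $u_i$ of the last arc replaced by the hub. The \emph{back route} consists of the arcs after it, with the tail $v_i$ of the first arc replaced by the hub. All visits of front routes lie in $Z$, and all visits of back routes lie outside $Z$.

This separation lets us round the two families independently. Let $x^\circ=y+\varepsilon\sum(\chi_v-\chi_u)$, where the sum is over the light visits of the paths of $\Pi$ and $\varepsilon>0$ is small. By Lemma~\ref{lem:perturb}, $y\in F(x^\circ)\subseteq F(x)$, and each of these visits lies within a class of $x^\circ$.

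Two vertices of one class of $x^\circ$ are joined in both directions by chains as in that lemma, and the chains stay within a class of $x$. In a light class, no step of such a chain leaves $Z$. Indeed, jumps at $y$ within the class have infinite capacity in $N_0$, and each reversed visit has both ends on the same side of the cut. So no class of $x^\circ$ contains both a front visit and a back visit.

Apply Lemma~\ref{lem:round} to the front routes and, with independent coins, to the back routes. Let $W_1$ and $W_2$ be the results. By patching,
\[
y'=y^{W_1}+y^{W_2}-y\in F(x^\circ)\subseteq F(x),
\]
and $y'$ agrees with $y$ on the heavy classes. Obtain $R'$ by reversing the edges whose arcs are in $W_1\cup W_2$.

Let $s_i$ and $t_i$ be the first and last vertices of path $i$, so that $b=\sum_i(\chi_{s_i}-\chi_{t_i})$. Let $I_1$ and $I_2$ be the sets of paths whose front route has its first, respectively last, arc in $W_1$. Define $I_3$ and $I_4$ in the same way for the back routes and $W_2$. Then $|I_1|=|I_2|$, $|I_3|=|I_4|$, and
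\begin{equation}\label{eq:excess}
y'-y_{R'}=\Big(\sum_{i\notin I_1}\chi_{s_i}+\sum_{i\in I_2}\chi_{u_i}\Big)-\Big(\sum_{i\notin I_4}\chi_{t_i}+\sum_{i\in I_3}\chi_{v_i}\Big).
\end{equation}
Each bracket has $\eta$ terms, so the new excess is at most $\eta$.

It remains to show that many of the units now placed in heavy classes can be cancelled inside $Q$. This part is only analysis. We use Lemma~\ref{lem:restrict} for $F(x)$, the point $y$, and the heavy visits. The two vectors of a feasible pair have the same sum, which we call its \emph{mass}.

The pair with all entries $1/(k+2)$ is feasible, by patching $x$ on the heavy classes with $y$ on the light ones. Set $\alpha$ to zero outside $\Pi$, and decrease $\beta$ accordingly. Then set $\beta$ to zero outside $\Pi$, and decrease $\alpha$ accordingly. The resulting feasible pair is supported on $\Pi$, and its mass is at least
\[
\frac{|\Pi|-(|\Lambda|-|\Pi|)}{k+2}\ge\frac{\eta}{2(k+2)}.
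\]
Next set $\alpha$ to zero outside $I_2$, and decrease $\beta$ in a way that depends only on $W_1$. Finally set $\beta$ to zero outside $I_3$, and decrease $\alpha$. Each path of $\Pi$ lies in $I_2$ with probability $1/T$, and in $I_3$ with probability $1/T$, and $W_2$ is independent of $W_1$. So the final mass $\mu$ satisfies $\Ex[\mu]\ge\eta/(2(k+2)T^2)=2\delta\eta$.

By patching, $z=y'-\sum_i\alpha_i\chi_{u_i}+\sum_i\beta_i\chi_{v_i}$ lies in $Q$. The entries of $\alpha$ and $\beta$ are at most $1$, and they are supported on $I_2$ and $I_3$. By~\eqref{eq:excess}, $\dist(z,y_{R'})\le\eta-\mu$.

In both cases the running time follows from Theorem~\ref{thm:known}(a), Corollary~\ref{cor:classes} and Lemma~\ref{lem:round}.
\end{proof}

\section{Computing a nearby point of $Q$}
\label{sec:projection}

It remains to prove Proposition~\ref{prop:project}. The directions of the edges of $G$ play no role in it. This allows us to use matroid intersection.

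\subsection{Intersecting graphic and uniform matroids}
\label{sec:intersection}

Let $M_1,M_2$ be matroids on the same $N$ elements, each given as a direct sum of graphic and uniform matroids. In a network whose nodes include the elements, a flow \emph{routes} a vector $J$ if each element $e$ has net outflow $J(e)$, and flow is conserved at all other nodes.

\begin{lemma}\label{lem:network}
There is a power of two $h=O(\log N)$ with the following property. For a base $B$ of $M_1$ or $M_2$, we can construct in $\Ot(N)$ time a network $\mathcal{N}(B)$ with integer capacities such that:
\begin{enumerate}
\item[(i)] for every base $B'$ of the same matroid, some flow routes $\chi_{B'}-\chi_B$;
\item[(ii)] from an integral flow that routes $J$, we can compute in $\Ot(N)$ time $h$ bases whose incidence vectors sum to $h\chi_B+J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $e\notin B$ has an arc $(e,e')$ of capacity one, and each $f\in B$ has an arc $(f',f)$ of capacity one. Other arcs have infinite capacity unless stated otherwise. We treat the summands separately. For a uniform summand, add one node with arcs from all its nodes $e'$ and to all its nodes $f'$. Every routed vector then turns $B$ into a base, and both claims follow.

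For a graphic summand, split each tree of $B$ recursively into \emph{pieces}. A piece with at least two edges is the union of two subtrees, its \emph{halves}, that share exactly one vertex $c$ and have at most two thirds of its edges each. The halves are the pieces of the next level. A piece with one edge is not split. It is its own only half, and $c$ is one of its ends. Assign each non-loop edge $e\notin B$ to the last piece that contains both its ends.

For each half $Y$ of each piece, take new copies of the vertices of $Y$, and root $Y$ at $c$. For each edge $f$ of $Y$ from a vertex $w$ to its parent $p$, add a node $f_Y$, an arc $(w,f_Y)$ of capacity one, and arcs $(f_Y,p)$ and $(f_Y,f')$. If $e$ is assigned to the piece and has an end $w\ne c$ in $Y$, add the arc $(e',w)$. The other end of $e$ is then $c$ or lies outside $Y$.

Group the halves into $O(\log N)$ \emph{layers}, each with at most one half from every piece of a single level. Let $h$ be at least the number of layers.

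For (ii), consider the flow in a half $Y$. It consists of edge-disjoint paths directed towards $c$. Each path starts at an end of some $e\notin B$ and finishes with some edge $f\in B$. Delete all these edges $f$ from the piece. The component directly below $f$ contains the starting end of $e$, and the other end of $e$ lies in the component of $c$. So adding the edges $e$ gives a spanning tree of the piece again. The pieces of one level are edge-disjoint, and thus performing all exchanges of one layer gives a base. We take one base per layer, and pad with copies of $B$.

For (i), merge $B'\setminus B$ into a source and $B\setminus B'$ into a sink, and consider a finite cut. Let $E_0$ be the set of $e\in B'\setminus B$ with $e'$ on the source side. Let $F_0$ be the set of $f\in B\setminus B'$ with $f'$ on the source side. Let $K$ be the set of cut arcs $(w,f_Y)$. The capacity of the cut is $|B'\setminus B|-|E_0|+|F_0|+|K|$.

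For each arc $(w,f_Y)\in K$, introduce an artificial edge from $w$ to the root of $Y$. Take $e\in E_0$, and walk from either end of $e$ towards $c$, until $c$ or a cut arc is reached. Every edge passed belongs to $(B\cap B')\cup F_0$. So $B\cap B'$, $F_0$ and the artificial edges connect the ends of $e$. Since $E_0\cup(B\cap B')$ is a forest, $|E_0|\le|F_0|+|K|$. Hence every cut has capacity at least $|B'\setminus B|$.
\end{proof}

A \emph{$q$-system} consists of $q$ bases of $M_1$ and $q$ bases of $M_2$. Let $z_1$ and $z_2$ be the two sums of incidence vectors. The \emph{defect} of the system is $\sum_e\max(z_2(e)-z_1(e),0)$.

\begin{lemma}\label{lem:merge}
From a $2q$-system of defect $\Delta$, we can compute in $\Ot(qN)$ time a $q$-system of defect at most $\lfloor\Delta/2\rfloor$. If $z_1=z_2$, then the new sums satisfy $z'_1=z'_2$ and $\|2z'_1-z_1\|_\infty\le1$.
\end{lemma}
\begin{proof}
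Pair up the bases of each matroid. We will make the two bases of each pair equal. For a pair $B,B'$, each element of $B\triangle B'$ gives a \emph{slot} at that element. The slot will be set \emph{up}, meaning that the element ends in both bases, or \emph{down}, meaning that it ends in neither.

Each element $e$ also gets $z_2(e)-z_1(e)$ \emph{positive} dummy slots, or $z_1(e)-z_2(e)$ \emph{negative} ones, whichever number is nonnegative. A slot of $M_1$ or a positive slot has \emph{charge} $+1$ when up and $-1$ when down. For slots of $M_2$ and negative slots the signs are reversed.

The number of slots at each element is even. Match them into \emph{mates}, first matching slots of the same matroid as far as possible. The numbers of positive and negative slots have the same parity. Arrange the dummy slots into \emph{couples} of the same kind, with one mixed couple if these numbers are odd.

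Any unset slot can be set to either charge, together with one other unset slot that gets the opposite charge. For a dummy slot, use the other slot of its couple. For a slot $e\in B\setminus B'$, find $f\in B'\setminus B$ such that $B-e+f$ and $B'+e-f$ are both bases, and perform one of these two exchanges. In a uniform summand any $f$ of the summand works. In a graphic summand, take an edge on the path of $B'$ between the ends of $e$ that joins the two sides of $B-e$. Binary search with dynamic trees~\cite{ST} finds it in $O(\log^2N)$ amortized time.

Now set some slot. This sets a second slot. Set the mate of the second slot to the charge opposite to that of the second slot, and continue in this way. The process stops when the mate is the starting slot. Charges alternate along the walk, so all mates, including the last two, have opposite charges. Repeat until every slot is set. If there is a mixed couple, start the first walk by setting its positive slot down.

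The charges at each element sum to zero. Hence $z'_2(e)-z'_1(e)$ equals the number of positive slots at $e$ that are up, minus the number of negative ones that are up. Exactly $\lfloor\Delta/2\rfloor$ positive slots are up in total. If $z_1=z_2$, there are no dummy slots, and at each element at most one slot of $M_1$ has its mate in $M_2$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:intersection}
\begin{enumerate}
\item[(a)] A maximum common independent set of $M_1$ and $M_2$ can be computed in $N^{1+o(1)}$ time.
\item[(b)] Given a common base, a set $S$ of elements and an integer $q\ge1$, we can compute in $(qN)^{1+o(1)}$ time a vector $z$ in the convex hull of the common bases, such that $z(S)\ge|B\cap S|-2h|S|/q$ for every common base $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given a $q$-system, take the networks $\mathcal{N}(B)$ of its $2q$ bases, reverse those of $M_2$, and identify the nodes of equal elements. An integral flow in this joint network determines vectors $J_1$ and $J_2$, the totals routed for the two matroids. The net outflow of the elements is $J_1-J_2$. Lemma~\ref{lem:network}(ii) gives an $hq$-system with sums $hz_1+J_1$ and $hz_2+J_2$. Then $\log_2h$ applications of Lemma~\ref{lem:merge} give a $q$-system again. We call this a \emph{step}.

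For (a), take $q=1$, with bases $B_1,B_2$ and defect $\Delta=|B_2\setminus B_1|$. Let $B_1^*,B_2^*$ be bases with the minimum defect $\Delta^*$. Their intersection is a maximum common independent set. Use a maximum flow from $B_2\setminus B_1$ to $B_1\setminus B_2$, with unit supplies and demands, and let $\varphi$ be its value.

Routing $\chi_{B_i^*}-\chi_{B_i}$ for $i=1,2$ gives a flow that decomposes into cycles and possibly trivial paths. Of these paths, $\Delta$ start in $B_2\setminus B_1$. At most $\Delta^*$ of them end in $B_2^*\setminus B_1^*$, and the others end in $B_1\setminus B_2$. So $\varphi\ge\Delta-\Delta^*$. The $h$-system has defect $h\Delta-\varphi$, so the step leaves a defect of at most $\Delta-\varphi/h$. After $O(h\log N)$ steps the defect is $\Delta^*$.

For (b), assume $S\ne\emptyset$, and start with $q$ copies of the common base on each side. We keep $z_1=z_2$. Let $B^*$ be a common base maximizing $|B^*\cap S|$, and put $\Gamma=q|B^*\cap S|-z_1(S)$. Use a circulation that maximizes $J_1(S)$. Routing $\chi_{B^*}-\chi_B$ in every network shows that $J_1(S)\ge\Gamma$. After the step, every entry of the new sum is within $1$ of the corresponding entry of $z_1+J_1/h$. So $\Gamma$ becomes at most $(1-1/h)\Gamma+|S|$. After $O(h\log(qN))$ steps, $\Gamma\le2h|S|$.

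The vector $z=z_1/q$ lies in both base polytopes. By Edmonds' matroid intersection polytope theorem~\cite{Schrijver}, it is a convex combination of common bases.
\end{proof}

\subsection{The points of $Q$ as common bases}

Recall the matroid $\mathcal{M}$ on $\Omega$ from Property~\ref{prop:base}(d).

\begin{lemma}\label{lem:encode}
In $O(km)$ time we can construct matroids $M_1,M_2$ as above, of the same rank, with elements $w^\uparrow,w^\downarrow$ for each $w\in\Omega$. Every common base contains exactly one of $w^\uparrow,w^\downarrow$. The sets $\{w:w^\uparrow\in B\}$, over all common bases $B$, are exactly the bases of $\mathcal{M}$.
\end{lemma}
\begin{proof}
Fix a vertex $r$. Put $k_r=0$, and $k_v=k$ for $v\ne r$. There are two \emph{sides}, in and out. On each side, an edge $e=\{u,v\}$ of $G^u$ has \emph{tree elements} $(e,1),\dots,(e,k)$ and \emph{end elements} $(e,u),(e,v)$. A base of $M_2$ chooses one of these $k+2$ elements for each edge and side, and one of $w^\uparrow,w^\downarrow$ for each $w$.

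For each side and each $j$, the matroid $M_1$ has the graphic matroid of $G^u$ on the elements $(e,j)$. For each vertex $v$ it has two uniform summands of rank $\deg(v)-k_v$. One is on the in-side end elements at $v$ together with the $w^\downarrow$, $w\in\Omega_v$. The other is on the out-side end elements at $v$ together with the $w^\uparrow$, $w\in\Omega_v$. Both matroids have rank $4m$.

Given a common base, let $y(v)$ count its elements $w^\uparrow$ with $w\in\Omega_v$. On the in-side, the base selects $k$ edge-disjoint spanning trees. It assigns every other edge to one of its ends, and $v$ receives $y(v)-k_v$ edges. Hence $y(V)=m$. For nonempty $X\not\ni r$, the trees have at most $k(|X|-1)$ edges inside $X$, and at most $y(X)-k|X|$ other edges lie inside $X$. So $\rho_y(X)\ge k$. The out-side gives the same inequality for the vector $\deg-y$, and $\rho_{\deg-y}(X)=\rho_y(V\setminus X)$. Thus $y\in Q$.

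Conversely, take a base of $\mathcal{M}$, and let $y\in Q$ be its vector. By Theorem~\ref{thm:known}(b), $y$ is the in-degree vector of a $k$-edge strong orientation of $G^u$. On the in-side, select $k$ edge-disjoint arborescences rooted at $r$, and assign the other edges to their heads. On the out-side, do the same for the reverse orientation. This gives the required common base.
\end{proof}

We can \emph{force} a set $I\subseteq\Omega$ by deleting the elements $w^\downarrow$, $w\in I$. Then Proposition~\ref{prop:intersection}(a) finds a base of $\mathcal{M}$ containing $I$, or shows that there is none. With $I=\emptyset$, this proves Proposition~\ref{prop:project}(a).

\subsection{From a fractional base to a large independent set}

Proposition~\ref{prop:intersection}(b) gives only a fractional solution. We use it to identify a set that is nearly independent, and then make this set independent by sampling. Put $\ell=\lceil\log_2m\rceil+2$ and $\varepsilon=1/(4\ell)$.

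\begin{lemma}\label{lem:sample}
Let $S$ be a set of at most $m$ elements of a matroid, such that $\rk(Y)\ge(1-\varepsilon)|Y|$ for every $Y\subseteq S$. Keep each element of $S$ independently with probability $(1-2\varepsilon)^\ell\ge1/2$. The resulting set is independent with probability at least $3/4$.
\end{lemma}
\begin{proof}
For $Y\subseteq S$, let $Y_s$ keep each element of $Y$ with probability $s$, and let $\psi(s)=\Ex[|Y_s|-\rk(Y_s)]$. Then
\[
\psi'(s)=\sum_{e\in Y}\Pr[e\in\operatorname{span}(Y_s\setminus e)],
\]
which is nondecreasing in $s$. The expected number of elements that lie in circuits of $Y_s$ is
\[
s\psi'(s)\le\frac{\psi(1)}{1-s}\le\frac{\varepsilon|Y|}{1-s}.
\]
For $s=1-2\varepsilon$ this is at most $|Y|/2$.

Perform the sampling in $\ell$ rounds with this value of $s$. In each round, apply the bound to the set $Y$ of elements that still lie in circuits. At the end, the expected number of such elements is at most $m2^{-\ell}\le1/4$.
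\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:project}(b)]
Let $\eta'=\dist(y,y_R)$. If $\eta'\le(1-\delta/2)\eta$, return $y$. Otherwise, order each $\Omega_v$. Let $P$ consist of the first $y_R(v)$ elements of each $\Omega_v$, and let $B_0$ consist of the first $y(v)$ elements. Put $I=P\cap B_0$ and $S=P\setminus B_0$, so that $|S|=\eta'$. A base of $\mathcal{M}$ that contains $I\cup Y$, with $Y\subseteq S$, gives a point of $Q$ at distance at most $\eta'-|Y|$ from $y_R$.

Ranks and spans below refer to $\mathcal{M}/I$. By Property~\ref{prop:base}(d), the rank of $P$ in $\mathcal{M}$ is $m-\dist(Q,y_R)$. Hence $\rk(S)=\eta'-\dist(Q,y_R)$. We perform three steps.
\begin{enumerate}
\item Sample $S_1\subseteq S$, keeping each element independently with probability $\delta/4$.
\item Force $I$, and find a common base. Apply Proposition~\ref{prop:intersection}(b) to $\{w^\uparrow:w\in S_1\}$, with $q=\lceil64h/(\varepsilon\delta^2)\rceil$. Write $z(w)$ for $z(w^\uparrow)$, and put $S_2=\{w\in S_1:z(w)\ge1-\varepsilon\}$.
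\item Sample $S_3\subseteq S_2$ as in Lemma~\ref{lem:sample}. If some base of $\mathcal{M}$ contains $I\cup S_3$, return its vector. Otherwise return $y$.
\end{enumerate}
The excess never increases, and the time is $k^{O(1)}m^{1+o(1)}$.

Suppose that $\dist(Q,y_R)\le(1-\delta)\eta$. Then $\rk(S)\ge\delta\eta/2$. Let $K$ be the set of $w\in S_1$ that are not spanned by $S_1\setminus w$. At least $\rk(S)-|S_1|$ elements of $S$ lie outside the span of $S_1$. The event $w\in S_1$ is independent of $S_1\setminus w$. Therefore
\[
\Ex|K|\ge\frac{\delta}{4}\big(\rk(S)-\Ex|S_1|\big)\ge\frac{\delta^2\eta}{16}.
\]

The vector $z$ satisfies $z(Y)\le\rk(Y)$ for all $Y\subseteq S$. It also satisfies $z(S_1)\ge\rk(S_1)-\theta$, where $\theta=2h\eta/q\le\varepsilon\delta^2\eta/32$. Since $\rk(S_1\setminus K)=\rk(S_1)-|K|$, we get $z(K)\ge|K|-\theta$. So at most $\theta/\varepsilon$ elements of $K$ are missing from $S_2$, and $\Ex|S_2|\ge\delta^2\eta/32$.

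Every $Y\subseteq S_2$ has $\rk(Y)\ge z(Y)\ge(1-\varepsilon)|Y|$, so Lemma~\ref{lem:sample} applies. Given $S_2$, the expected size of $S_3$ is at least $|S_2|/2$. The outcomes in which $S_3$ is dependent contribute at most $|S_2|/4$ to this expectation. Hence the excess drops in expectation by at least $\Ex|S_2|/4\ge\delta^2\eta/128$.
\end{proof}

Propositions~\ref{prop:step} and~\ref{prop:project} are now proved, and each iteration of Algorithm~\ref{algorithm:main} takes $k^{O(1)}m^{1+o(1)}$ time. Together with Proposition~\ref{prop:loop}, this gives our main result.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, given a mixed graph with $m$ edges and an integer $k\ge1$, finds a $k$-edge strong orientation or reports that none exists, in $k^{O(1)}m^{1+o(1)}$ expected time.
\end{theorem}

In a digraph without parallel edges, replace every pair of twins by one undirected edge. The orientations of the resulting mixed graph are the maximal spanning subgraphs without twins. Hence we have:

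\begin{corollary}
Given a digraph without parallel edges, we can find a $k$-edge strongly connected spanning subgraph without twin edges, or report that none exists, in $k^{O(1)}m^{1+o(1)}$ expected time.
\end{corollary}

\section{Concluding remarks}
\label{sec:concluding}

Unlike the relaxation solved in~\cite{GKK}, the $2$-edge strong orientation problem is at least as hard as bipartite perfect matching. By the usual splitting of vertices into paths, it suffices to consider a bipartite graph with equal sides $A,B$ and all degrees between one and three. Put $f(v)=\deg(v)-1$ on $A$, and $f(v)=1$ on $B$. Subdivide each edge by a vertex $w$ with $f(w)=1$. Add a vertex $r$ and, for every other vertex $v$, two directed edges $(v,r)$ and $2-f(v)$ directed edges $(r,v)$.

A $2$-edge strong orientation must direct at least $f(v)$ undirected edges into each $v$. The values of $f$ sum to the number of undirected edges, so equality holds everywhere. The original edges that run from $A$ to $B$ then form a perfect matching. Conversely, a perfect matching gives an orientation in which every $v\ne r$ has in-degree two. A nonempty set $X\not\ni r$ spans at most $2|X|-2$ edges, so at least two edges enter it, and at least two leave it towards $r$. Thus removing the factor $m^{o(1)}$ from Theorem~\ref{thm:main} would also remove it for bipartite perfect matching.

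We have not optimized the exponent of $k$, and we do not know whether the dependence on $k$ can be made polylogarithmic. Our method does not give a minimum-cost orientation. In that setting the augmenting structures are cycles, and Lemma~\ref{lem:heavy} no longer applies. Finally, Theorem~\ref{thm:main} decides whether the whole vertex set is a $2$-edge strongly orientable block in the sense of~\cite{GKK}, but it does not compute the blocks in general.

\begin{thebibliography}{99}\small
\bibitem{AK} P. Arkhipov and V. Kolmogorov. Faster algorithms for packing forests in graphs and related problems. arXiv:2409.20314.
\bibitem{BH} A. Bhalgat and R. Hariharan. Fast edge orientation for unweighted graphs. SODA 2009.
\bibitem{BMNT} J. Blikstad, S. Mukhopadhyay, D. Nanongkai and T.-W. Tu. Fast algorithms via dynamic-oracle matroids. STOC 2023.
\bibitem{BT} F. Boesch and R. Tindell. Robbins's theorem for mixed multigraphs. \emph{Amer. Math. Monthly} 87, 1980.
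\bibitem{Flow} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.
\bibitem{CGT} F. R. K. Chung, M. R. Garey and R. E. Tarjan. Strongly connected orientations of mixed multigraphs. \emph{Networks} 15, 1985.
\bibitem{Edmonds} J. Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, 1973.
\bibitem{EN} A. Ene and H. L. Nguyen. Towards nearly-linear time algorithms for submodular maximization with a matroid constraint. ICALP 2019.
\bibitem{FLSW} H. Fleischmann, J. Li, T. Saranurak and B. Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898.
\bibitem{Frank} A. Frank. An algorithm for submodular functions on graphs. \emph{Ann. Discrete Math.} 16, 1982.
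\bibitem{Fujishige} S. Fujishige. \emph{Submodular Functions and Optimization}, 2nd edition. Elsevier, 2005.
\bibitem{GabowEuler} H. N. Gabow. Using Euler partitions to edge color bipartite multigraphs. \emph{Int. J. Comput. Inform. Sci.} 5, 1976.
\bibitem{GabowScaling} H. N. Gabow. A framework for cost-scaling algorithms for submodular flow problems. FOCS 1993.
\bibitem{GabowMatroid} H. N. Gabow. A matroid approach to finding edge connectivity and packing arborescences. \emph{J. Comput. Syst. Sci.} 50, 1995.
\bibitem{GabowCentroids} H. N. Gabow. Centroids, representations, and submodular flows. \emph{J. Algorithms} 18, 1995.
\bibitem{GabowPoset} H. N. Gabow. The minset-poset approach to representations of graph connectivity. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{GX} H. N. Gabow and Y. Xu. Efficient algorithms for independent assignment on graphic and linear matroids. FOCS 1989.
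\bibitem{GKPS} R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J. ACM} 53, 2006.
\bibitem{GKK} L. Georgiadis, D. Kefallinos and E. Kosinas. On 2-strong connectivity orientations of mixed graphs and related problems. arXiv:2302.02215.
\bibitem{Hakimi} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279, 1965.
\bibitem{HS} F. H\"orsch and Z. Szigeti. A note on 2-vertex-connected orientations. arXiv:2112.07539.
\bibitem{IK} S. Iwata and Y. Kobayashi. An algorithm for minimum cost arc-connectivity orientations. \emph{Algorithmica} 56, 2010.
\bibitem{Jackson} B. Jackson. Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs. \emph{J. Graph Theory} 12, 1988.
\bibitem{Murota} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
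\bibitem{NW} C. St. J. A. Nash-Williams. On orientations, connectivity and odd-vertex-pairings in finite graphs. \emph{Canad. J. Math.} 12, 1960.
\bibitem{Raghavan} S. Raghavan. Twinless strongly connected components. In \emph{Perspectives in Operations Research}, Springer, 2006.
\bibitem{Schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.
\end{thebibliography}
\end{document}
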